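# Uncompensated interactions in non-linear beam splitters: the Heisenberg limit in minimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a double-well beam splitter for $N$ bosons with intra-well interaction $U$, inter-well interaction $V$, and tunnelling bounded by $J_0$. Tuning $V=U$ is known to cancel the non-linearity, and a Twin-Fock input then gives the quantum Fisher information $F=N(N+2)/2$. We prove that a modulated splitter does better when the interactions are left uncompensated, and we determine its exact large-$N$ optimum in the Josephson regime. The largest value reachable in a time $T$ is $F\simeq N^2\sin^2(2J_0T/\pi)$ if only the barrier is controlled, and $F\simeq N^2\sin^2(4J_0T/\pi)$ if the tilt is controlled too, until $N^2$ is attained. The minimal times to the Heisenberg limit, $\pi^2/(4J_0)$ and $\pi^2/(8J_0)$, depend on neither $N$ nor $U-V$.

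## I. Introduction

Entangled atoms allow an interferometer to resolve phases below the shot noise $1/\sqrt N$, and ultimately at the Heisenberg limit $1/N$ [1]. In a double-well interferometer, however, the atoms also interact while they tunnel. When the interaction energy per particle exceeds the tunnelling energy, the beam splitter no longer produces the large number fluctuations on which the sensitivity depends.

Pezzé *et al.* [2] showed that this drives the sensitivity of a Twin-Fock input from Heisenberg scaling towards the shot noise. Grond *et al.* [3] found that Heisenberg scaling survives if $UN/J$ stays fixed as $N$ grows. Baroni, Gori, Chiofalo and Trombettoni [4] added an inter-well coupling $V$, as found in dipolar gases. Only $U-V$ enters the dynamics, so $V=U$ restores the linear splitter. Their numerical exponent in $\Delta\phi\propto N^{-\beta}$ accordingly rises from about $1/2$ to $1$.

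Time-dependent controls offer other routes. Highly entangled states can be generated quickly when the one-body drive can match or exceed the collective interaction [5–9], a condition which fails in the Josephson regime. A swept tilt can carry a single wave packet across the junction despite self-trapping [10,11], but one tilt cannot cancel the opposite mean-field shifts of two separating packets. Modulated tunnelling has been proposed to speed up the formation of NOON states [12]. Closest to our setting, Carrasco *et al.* [13] use a chirp to prepare a Dicke state with $F=N^2/2+N$. They support an $N$-independent duration by Landau–Zener estimates and numerics, and suggest cat states as an extension. To our knowledge, the best sensitivity obtainable in a given time with bounded tunnelling and strong interactions has not been determined.

Here we solve this problem for large $N$, with an upper bound valid for all controls and a protocol that attains it. The protocol combines known mechanisms: parametric bistability [14], phase-stable acceleration [15], splitting by two oppositely accelerated lattices [16], and resonant square-wave driving [17]. What is new is the sharp speed limit, and the proof that asymptotically the whole many-body state can be captured and transported at that limit.

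Section II introduces the model and the tools. Section III gives the benchmarks set by compensation and states the result. Section IV contains the proof and its extensions, and Section V concludes.

## II. The Model

Up to a constant, the two-mode Hamiltonian of Ref. [4] is $-2J\hat J_x+(U-V)\hat J_z^2+\delta\hat J_z$. The $\hat J_i$ are the Schwinger spin operators, with $\hat J_z=(\hat n_a-\hat n_b)/2$. We take $N$ even and $0\le J(t)\le J_0$. Measuring energies in units of $2J_0$ and times in units of $1/(2J_0)$, we have

$$
\hat H=-u(t)\hat J_x+\gamma\hat J_z^2+\delta(t)\hat J_z,\qquad 0\le u\le1,\qquad \gamma=\frac{U-V}{2J_0}. \tag{1}
$$

The controls $u$ and $\delta$ are piecewise smooth. The linear $50/50$ splitter lasts $T_{\pi/2}=\pi/2$. We write

$$
L=\frac{N+1}{2},\qquad \Lambda=|\gamma|(N+1),\qquad z=\frac mL,
$$

where $m$ is the eigenvalue of $\hat J_z$. The Josephson regime is $1\ll\Lambda\ll N^2$, and the Twin-Fock state is $|m=0\rangle$.

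Complex conjugation followed by $(-1)^{\hat J_z}$ reverses $\gamma$ and $\delta$ without changing the distribution of $m$. We may therefore assume $\gamma\ge0$.

### A. Sensitivity

After the splitter, a signal phase $\phi$ is imprinted by $e^{-i\phi\hat J_z}$. The quantum Cramér–Rao bound for a pure state is [1]

$$
\Delta\phi\ge F^{-1/2},\qquad F=4\,\mathrm{Var}\,\hat J_z\le N^2 .
$$

We take $F$ as the figure of merit, as in Ref. [3]. The numerics of Refs. [2,4] use instead a peak width of the phase distribution.

Our protocols produce states invariant under the exchange of the wells, $\hat R|m\rangle=|-m\rangle$. For such states the standard parity readout [18] gives

$$
\langle\hat R\rangle_\phi=\langle\cos2\phi\hat J_z\rangle ,
$$

and error propagation yields $\Delta\phi\to F^{-1/2}$ as $\phi\to0$. Interactions during the phase accumulation leave this signal unchanged, because $\hat J_z^2$ commutes with $\hat R$ and $\hat J_z$.

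### B. Phase-Space Representation

We use the Weyl calculus on the circle [19], with an effective Planck constant $\hbar\to0$ and $p=\hbar m$. A symbol $a(\varphi,p)=\sum_ka_k(p)e^{ik\varphi}$ defines an operator on $\ell^2(\mathbb Z)$ by

$$
\langle m|\mathrm{Op}\,a|n\rangle=a_{m-n}\big(\hbar(m+n)/2\big),\qquad \|\mathrm{Op}\,a\|\le\sum_k\sup|a_k| .
$$

The product $\mathrm{Op}\,a\,\mathrm{Op}\,h$ has the symbol $\sum_{k,l}a_k(p+\hbar l/2)\,h_l(p-\hbar k/2)\,e^{i(k+l)\varphi}$. Taylor expansion gives two rules, uniform over families of symbols with uniformly bounded derivatives of every order. Both also hold for two degrees of freedom.

*(i) Commutators.* For any fixed $n_0$,

$$
\frac i\hbar[\mathrm{Op}\,h,\mathrm{Op}\,a]=\mathrm{Op}\{a,h\}_\hbar+O(\hbar^{2n_0+2}),
$$

$$
\{a,h\}_\hbar=\sum_{n=0}^{n_0}c_n\hbar^{2n}\,a\big(\overleftarrow\partial_\varphi\overrightarrow\partial_p-\overleftarrow\partial_p\overrightarrow\partial_\varphi\big)^{2n+1}h,\qquad c_n=\frac{(-1/4)^n}{(2n+1)!}.
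$$

The leading term is the Poisson bracket $\{a,h\}$, which is exact for $h=p$ and $h=p^2$.

*(ii) Positivity.* If $a\ge0$, then $\mathrm{Op}\,a\ge-o(1)$. Indeed, $\mathrm{Op}(a+\eta)=(\mathrm{Op}\sqrt{a+\eta})^2+O_\eta(\hbar)$ for every $\eta>0$.

Since $\langle m+1|\hat J_x|m\rangle=\frac12[L^2-(m+\frac12)^2]^{1/2}$, the operator $\hat H/L$ has the exact symbol

$$
\frac\Lambda2z^2-u\,r(z)\cos\varphi+\delta z,\qquad r(z)=\sqrt{1-z^2}. \tag{2}
$$

Setting $r=0$ for $|z|\ge1$ makes the physical subspace invariant. The singularities of $r$ at the poles $z=\pm1$ will not matter. If a symbol is supported away from them, smoothing $r$ there changes the commutator by $O(\hbar^\infty)$, because the Fourier coefficients decay rapidly. If a symbol depends on $z$ alone, the commutator involves only $r$ times a difference quotient.

## III. Inter-Well Interactions

Two elementary bounds set the benchmarks for a Twin-Fock input.

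For $V=U$, every choice of controls generates a rotation. The variance of any spin component in $|0\rangle$ is at most $N(N+2)/8$, so

$$
F\le N(N+2)/2. \tag{3}
$$

The compensated splitter of Ref. [4] gives $F=\frac12N(N+2)\sin^2t$ and reaches this ceiling at $T_{\pi/2}$.

For $V\ne U$ and $\delta=0$, the energy balance reads $\gamma\langle\hat J_z^2\rangle=u\langle\hat J_x\rangle-\int\langle\hat J_x\rangle\,du$. Hence

$$
F\le\frac{2N}{|\gamma|}\big[1+\mathrm{TV}(u)\big], \tag{4}
$$

where $\mathrm{TV}$ is the total variation. At fixed $\gamma$, a single tunnelling pulse of any length thus gives at best shot-noise scaling, consistent with the exponent found in Ref. [4].

We now allow arbitrary modulation at constant $U$ and $V$, in two classes:

- **Class A** (barrier only): $0\le u(t)\le1$ and $\delta=0$.
- **Class B** (barrier and tilt): $0\le u(t)\le1$ and $\delta(t)$ unrestricted.

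Let $F_A(t)$ and $F_B(t)$ be the suprema of $F$ at time $t$ over these classes, for a Twin-Fock input.

**Theorem.** *Fix $\kappa\in(0,2)$, and let $N\to\infty$ with $\Lambda\to\infty$ and $\Lambda\le N^{2-\kappa}$. For every fixed $t\ge0$,*

$$
\frac{F_A(t)}{N^2}\to\sin^2\min\Big(\frac t\pi,\frac\pi2\Big),\qquad
\frac{F_B(t)}{N^2}\to\sin^2\min\Big(\frac{2t}\pi,\frac\pi2\Big). \tag{5}
$$

The hypotheses include every fixed $U-V\neq0$. They cover the Josephson regime up to an arbitrarily small power of $N$ at its upper end.

## IV. Beam Splitter

We first prove the upper bounds. The matching protocol then has two stages: a short launch, which gathers the state into two mirror-image packets, and a chirped transport of these packets towards the poles.

### A. Speed Limit

Here $\hbar=1/L$ and $p=z$, so that the symbol (2) generates the evolution in $t$. Fix $\eta>0$. Choose a smooth $\zeta$, compactly supported in $(-1,1)$ and with $0\le\zeta\le1$, such that

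$$
\Theta(z)=\int_0^z\frac{\zeta(x)}{r(x)}\,dx
$$

is within $\eta$ of $\arcsin z$ on $[-1,1]$. Let $\chi$ be smooth and non-decreasing, equal to $0$ below $\eta$ and to $1$ above $2\eta$.

*Class B.* We evolve two independent copies of the system under the same controls. The tilt cannot act on their relative phase, while the interaction makes that phase rotate rapidly.

Choose a trigonometric polynomial $g(x)\ge2|\sin(x/2)|$ with mean $c\le4/\pi+\eta$, and note that $c\ge4/\pi>1$. Let $\tilde g$ be a periodic primitive of $g-c$. With $\zeta_i=\zeta(z_i)$, define

$$
G=\chi\big(\Theta(z_1)-\Theta(z_2)-ct\big),\qquad
G_1=\chi'\,\zeta_1\zeta_2\,\frac{\tilde g(\varphi_1-\varphi_2)}{z_1-z_2},
$$

where $\chi'$ has the same argument as $\chi$. The symbol $G_1$ is smooth, because $z_1-z_2$ is bounded away from zero wherever $\chi'\ne0$.

The tilt commutes with $\mathrm{Op}\,G$ and $\mathrm{Op}\,G_1$. The interaction acts on symbols exactly as $\Lambda(z_1\partial_{\varphi_1}+z_2\partial_{\varphi_2})$. Therefore, up to an operator of norm $O(N^{-1}+\Lambda^{-1})$, the Heisenberg derivative of $\mathrm{Op}(G-G_1/\Lambda)$ has the symbol

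$$
\chi'\big[-c-u(\zeta_1\sin\varphi_1-\zeta_2\sin\varphi_2)-\zeta_1\zeta_2(g-c)\big], \tag{6}
$$

with $g=g(\varphi_1-\varphi_2)$. Since $|\sin\varphi_1-\sin\varphi_2|\le g$,

$$
|\zeta_1\sin\varphi_1-\zeta_2\sin\varphi_2|
\le\zeta_1\zeta_2g+\zeta_1(1-\zeta_2)+\zeta_2(1-\zeta_1)
\le\zeta_1\zeta_2g+1-\zeta_1\zeta_2 .
$$

Thus (6) is at most $\chi'(1-c)(1-\zeta_1\zeta_2)\le0$. Initially $\langle \mathrm{Op}\,G\rangle=0$, so rule (ii) gives $\langle \mathrm{Op}\,G\rangle_t=o(1)$, uniformly over all controls. In terms of the latitude $\theta=\arcsin z$,

$$
\mathrm{Prob}\,(\theta_1-\theta_2>ct+4\eta)\to0 .
$$

Take any sequence of controls, and a subsequence along which the distribution of $\theta$ converges weakly. As the copies are independent and $\eta$ is arbitrary, the support of the limit has diameter at most $4t/\pi$. The corresponding values of $z$ lie in an interval of length at most $2\sin\min(2t/\pi,\pi/2)$. The variance is at most one quarter of the squared length. Since $F=(N+1)^2\mathrm{Var}\,z$, this proves the upper bound on $F_B$.

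*Class A.* One copy suffices. Choose $g(\varphi)\ge\max(-\sin\varphi,0)$ with mean $c\le1/\pi+\eta$, and set

$$
G=\chi\big(\Theta(z)-ct\big),\qquad G_1=\chi'\zeta\,\tilde g(\varphi)/z .
$$

In place of (6) we find

$$
\chi'\big[-c-u\zeta\sin\varphi-\zeta(g-c)\big]\le-c\chi'(1-\zeta)\le0 .
$$

Together with its mirror image, this confines every limiting distribution to $|\theta|\le t/\pi$. The upper bound on $F_A$ follows.

Both bounds require only $N\to\infty$, $\Lambda\to\infty$, and an input with $\langle z^2\rangle\to0$.

### B. Initial State Twin Fock: Launch

From now on we use the scaling

$$
\epsilon=\Lambda^{-1/2},\qquad \hbar=\frac1{\epsilon L}\le2N^{-\kappa/2},\qquad z=\epsilon p,\qquad t=\epsilon s .
$$

For $\delta=0$ the Schrödinger equation becomes

$$
i\hbar\,\partial_s\psi=\mathrm{Op}\big[p^2/2-u\,r(\epsilon p)\cos\varphi\big]\psi .
$$

At bounded $p$, its classical limit is the pendulum $\dot\varphi=p$, $\dot p=-u(s)\sin\varphi$. The Twin-Fock state corresponds to $p=0$ with a uniform phase:

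$$
\langle\mathrm{Op}\,a\rangle_{s=0}=\int a(\varphi_0,0)\,\frac{d\varphi_0}{2\pi}. \tag{7}
$$

Focusing of such rotor ensembles is known [20], as is approximate controllability using both $\cos\varphi$ and $\sin\varphi$ [21]. We need two foci, produced by a single bounded non-negative control.

**Lemma 1.** *For any $\eta,\rho,P>0$ and any phase $\varphi_*$, there are a time $S$, a control $u:[0,S]\to[0,1]$ and a momentum $p_*\ge P$ with the following property. A fraction at least $\frac12-\eta$ of the pendulum trajectories starting at $(\varphi_0,0)$ ends within distance $\rho$ of $(\varphi_*,p_*)$.*

*Proof.* Introduce a new time by $d\tau=\omega\,ds$, with $\omega>0$ continuous, and write $u=\omega^2\nu(\tau)$. Then $p=\omega\varphi_\tau$ and

$$
\varphi_{\tau\tau}+d(\tau)\varphi_\tau+\nu(\tau)\sin\varphi=0,\qquad d=\omega_\tau/\omega. \tag{8}
$$

A growing tunnelling amplitude thus acts as friction. Any $d\ge0$ and $0\le\nu\le2$ on a finite interval can be realized: normalizing the final value of $\omega$ to $1/2$ ensures $0\le u\le1$.

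*Step 1: two attractors.* Take $d=3\mu/2$ and $\nu=1+5\mu\cos2\tau$ with $\mu$ small. Put $\varphi=\sqrt\mu\,(\xi e^{i\tau}+\mathrm{c.c.})$ and $\varphi_\tau=\sqrt\mu\,(i\xi e^{i\tau}+\mathrm{c.c.})$. Averaging (8) gives, in the slow time $\mu\tau/4$,

$$
\xi'=-3\xi+5i\bar\xi-i|\xi|^2\xi. \tag{9}
$$

The origin is a saddle, with eigenvalues $2$ and $-8$. The only other equilibria are the two roots of $\xi^2=(16+12i)/5$. They are sinks, since the Jacobian there has trace $-6$ and determinant $64$.

Forward orbits are bounded, because $Q=|\xi|^4-5(\xi^2+\bar\xi^2)$ obeys $Q'\le-12|\xi|^2(|\xi|^2-5)$. The divergence is $-6$ everywhere, which excludes cycles and homoclinic loops. By the Poincaré–Bendixson theorem, both unstable branches of the saddle end in sinks.

Let $\Psi$ be the map that advances (8) from $\tau=0$ to $2\pi$. It is odd and real analytic. By the averaging theorem [22], its iterates approximate the flow of (9) in $C^1$ on compact sets for bounded slow times, and hyperbolic equilibria persist together with their local invariant manifolds. We can therefore fix $\mu$ so small that $\Psi$ has a saddle at the origin whose unstable branches lie in the basins of two nearby sinks $\pm x_*\neq0$.

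Consequently, in a small neighbourhood $\mathcal N$ of the origin, every point off the local stable manifold is attracted to $x_*$ or $-x_*$. That manifold is an analytic graph.

*Step 2: loading.* Before Step 1, run (8) with $d=\nu=1$. All initial points with $|\varphi_0|\le\pi(1-\eta)$ lie below the separatrix and converge uniformly to the origin. After a long enough time they form an analytic arc in $\mathcal N$.

The linearized motion is underdamped, so the tangent of this arc at $\varphi_0=0$ rotates. We stop when it is transverse to the stable direction of $\Psi$. By analyticity, the arc then meets the local stable manifold in finitely many points.

Remove a symmetric open neighbourhood of these points containing a fraction at most $\eta$ of the initial phases. On the remaining compact set, $\Psi^n$ converges uniformly to $\pm x_*$. By oddness, each sink receives a fraction at least $\frac12-\eta$.

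*Step 3: steering.* Follow the single pendulum trajectory that starts from $x_*$, with $p=\varphi_\tau/2$. If $p=0$, a short pulse makes it non-zero. Then choose $u=1$ while $p\sin\varphi<0$ on this trajectory, and $u=0$ otherwise. Each revolution raises $p^2/2$ by $2$, so $|p|\ge P$ after a finite time.

Replacing $x_*$ by $-x_*$ if necessary, we have $p>0$. A free flight then brings the phase to $\varphi_*$. The resulting function $u(s)$ does not depend on $n$, and it maps a neighbourhood of $x_*$ into the target disc. Taking $n$ large completes the proof. ∎

The control of Lemma 1 is independent of $N$ and $\Lambda$, so its duration $t=\epsilon S$ tends to zero.

To pass to the quantum evolution, let $a$ be a fixed smooth symbol of compact support. Let $a_s$ be its pull-back from time $S$ to time $s$ along the pendulum flow. Rule (i) gives $d\langle\mathrm{Op}\,a_s\rangle/ds=O(\hbar^2+\epsilon^2)$. By (7),

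$$
\langle\mathrm{Op}\,a\rangle_S\to\int a\big(\varphi(S),p(S)\big)\frac{d\varphi_0}{2\pi}. \tag{10}
$$

### C. Initial State Twin Fock: Transport

The transport lasts of order $\sqrt\Lambda$ pendulum periods, so the fixed-time limit (10) does not apply. Instead, we construct an observable that measures the trapped population and show that it can hardly decrease.

Let $w(\Phi)$ be smooth and $2\pi$-periodic, with $|w|\le1$ and first harmonic $2b\cos(\Phi+\alpha)$, where $b>0$ and $0<\alpha<\pi/2$. Negative values are allowed for the moment. Put $v=b\sin\alpha$ and fix $\theta_1\in(0,\pi/2)$. After the launch we apply $u=w(\Phi(s))$, where $\Phi(S)=\varphi_*$ and

$$
\dot\Phi=\Omega=\frac{\sin\theta}\epsilon+\epsilon b\cos\alpha\tan\theta,\qquad
\theta(s)=\arcsin(\epsilon p_*)+\epsilon v(s-S). \tag{11}
$$

We stop at the time $s_1$ at which $\theta=\theta_1$.

**Lemma 2.** *There are $\rho,C>0$, depending only on $w$, $\theta_1$ and $\kappa$, such that after a launch with parameters $\eta$, $\rho$ and $P\ge1$, the state at time $s_1$ satisfies*

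$$
\liminf\ \mathrm{Prob}\big(|z-\sin\theta_1|\le C\epsilon\big)\ge\frac12-\eta-\frac CP .
$$

*Proof.* Choose $n_0$ with $\kappa(n_0+1)>1$, so that $\hbar^{2n_0+2}/\epsilon\to0$. The symbol estimates below hold with all phase-space derivatives, and their constants do not depend on the launch.

*Step 1: the co-moving frame.* Define

$$
p_c=\frac{\sin\theta}\epsilon,\qquad\lambda=\cos\theta,\qquad q=\varphi-\Phi,\qquad y=p-p_c ,
$$

so that $\dot p_c=v\lambda$. Split the drive as

$$
w(\Phi)\cos(q+\Phi)=b\cos(q-\alpha)+f(\Phi,q),
$$

where $f$ has zero mean in $\Phi$. For a symbol $a(s,\Phi,q,y)$ supported at bounded $y$, rule (i) gives

$$
\frac d{ds}\langle\mathrm{Op}\,a\rangle=\langle\mathrm{Op}\,\mathcal Da\rangle+o(\epsilon),\qquad
\mathcal D=\partial_s+\Omega\,\partial_\Phi+\bar{\mathcal L}+\mathcal L. \tag{12}
$$

Here $\mathcal La=\{a,-r(\sin\theta+\epsilon y)f\}_\hbar$ and $\bar{\mathcal L}a=\{a,\bar H\}_\hbar$, with

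$$
\bar H=\frac{y^2}2+(p_c-\Omega)y+v\lambda q-b\,r(\sin\theta+\epsilon y)\cos(q-\alpha).
$$

Insert (11) and $r(\sin\theta+\epsilon y)=\lambda-\epsilon y\tan\theta+O(\epsilon^2)$. Up to a function of $s$ alone, $\bar H=E+\epsilon H_1+O(\epsilon^2)$, where

$$
E=\frac{y^2}2+\lambda W(q),\qquad W=vq-b\cos(q-\alpha)+b\cos\alpha,
$$

$$
H_1=b\tan\theta\;y\,[\cos(q-\alpha)-\cos\alpha].
$$

We have $W(0)=W'(0)=0$ and $W''(0)=b\cos\alpha>0$. Hence there is $e_0>0$ such that, for all $\lambda\in[\cos\theta_1,1]$, the component of $\{E\le2e_0\}$ containing the origin is a disc of closed orbits inside $|q|<1$. On this disc $E$ is comparable to $q^2+y^2$.

The gradients of $E$ and $H_1$ both vanish at the origin, and $\dot\lambda=O(\epsilon)$. On the disc, therefore,

$$
|\partial_sE+\epsilon\{E,H_1\}|\le C_1\epsilon E. \tag{13}
$$

*Step 2: the trapping observable.* Let $\ell(s)=e_0e^{C_1\epsilon(s-s_1)}$. During the transport,

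$$
\ell_0\le\ell\le e_0,\qquad \ell_0=e_0e^{-C_1\theta_1/v}.
$$

Take a smooth non-increasing $\chi_0$, equal to $1$ below $1/2$ and to $0$ above $1$. Put $A_0=\chi_0(E/\ell)$ on the disc and $A_0=0$ elsewhere, extended periodically in $q$. By (13),

$$
\partial_sA_0+\epsilon\{A_0,H_1\}=\frac{\chi_0'}\ell\big(\partial_sE+\epsilon\{E,H_1\}-C_1\epsilon E\big)=\epsilon B,
$$

where $B\ge0$ has bounded derivatives.

Although $\{A_0,E\}=0$, the quantum corrections to this bracket could accumulate over the long time $1/\epsilon$. We cancel them by setting $A=\sum_{n=0}^{n_0}\hbar^{2n}A_n$, with

$$
\{A_n,E\}=\lambda\sum_{l=1}^nc_l\,W^{(2l+1)}(q)\,\partial_y^{2l+1}A_{n-l}. \tag{14}
$$

These equations are solvable by induction. If the earlier terms are even in $y$, the right side is odd in $y$ and supported in $\ell/2\le E\le\ell$. Its time average on each closed orbit thus vanishes. Integration in action-angle variables gives a unique solution with zero orbit averages. This solution is even in $y$, supported in the same annulus, and smooth in $(q,y,\lambda,\ell)$.

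It follows that $\{A,E\}_\hbar=O(\hbar^{2n_0+2})$ and $\partial_sA_n=O(\epsilon)$. Hence

$$
(\partial_s+\bar{\mathcal L})A=\epsilon B+o(\epsilon). \tag{15}
$$

*Step 3: the oscillating terms.* Let $\mathcal M$ denote the mean over $\Phi$, and $\partial_\Phi^{-1}$ the primitive with zero mean. Define

$$
a=A+\frac{a_1}\Omega+\frac{a_2}{\Omega^2},\qquad
a_1=-\partial_\Phi^{-1}\mathcal LA,\qquad
a_2=-\partial_\Phi^{-1}\big[\bar{\mathcal L}a_1+(1-\mathcal M)\mathcal La_1\big].
$$

Both $\dot\Omega$ and $\epsilon\Omega$ are bounded, and $\partial_sa_1$ and $\partial_sa_2$ are $O(\epsilon)$. Substitution in (12) gives

$$
\mathcal Da=(\partial_s+\bar{\mathcal L})A+\Omega^{-1}\mathcal M\mathcal La_1+O(\Omega^{-2}). \tag{16}
$$

To estimate the middle term, write $\mathcal L=\mathcal L_0+O(\epsilon)$ with $\mathcal L_0=\{\,\cdot\,,-\lambda f\}_\hbar$. The operators $\mathcal L_0(\Phi)$ differentiate only in $y$ and have coefficients independent of $y$, so they commute with one another. With $\mathcal K=\partial_\Phi^{-1}\mathcal L_0$, the product $\mathcal L_0\mathcal K=\frac12\partial_\Phi\mathcal K^2$ therefore has zero mean. This shows that $\mathcal M\mathcal La_1=O(\epsilon)=O(\Omega^{-1})$.

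*Step 4: integration.* Equations (12), (15) and (16), with rule (ii) applied to $B$, give

$$
\frac d{ds}\langle\mathrm{Op}\,a\rangle\ge-\frac C{\Omega^2}-o(\epsilon).
$$

We have $s_1-S=O(1/\epsilon)$. Moreover, $\Omega\ge p_c$ and $\dot p_c\ge v\cos\theta_1$ imply

$$
\int_S^{s_1}\frac{ds}{\Omega^2}\le\frac1{vP\cos\theta_1}.
$$

Since $a=A_0+O(1/P+\hbar^2)$, we obtain

$$
\langle\mathrm{Op}\,A_0\rangle_{s_1}\ge\langle\mathrm{Op}\,A_0\rangle_S-C/P-o(1).
$$

Choose $\rho$ so that $E\le\ell_0/2$ whenever $q^2+y^2\le4\rho^2$. At time $S$, the symbol $A_0$ then dominates a fixed non-negative test function equal to $1$ on the target disc of Lemma 1. Equation (10) and rule (ii) give $\langle\mathrm{Op}\,A_0\rangle_S\ge\frac12-\eta-o(1)$.

At time $s_1$, $A_0$ is dominated by a smooth function of $y$ alone, with values in $[0,1]$ and support in $|y|\le C$. A last use of rule (ii) proves the lemma. ∎

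*Completion of the proof of the Theorem.* The evolution commutes with $\hat R$, so an equal population reaches $z=-\sin\theta_1$ and $\langle z\rangle=0$. Hence

$$
\liminf F/N^2\ge(1-2\eta-2C/P)\sin^2\theta_1 .
$$

The total duration $\epsilon s_1$ tends to $\theta_1/v$, and setting $u=0$ afterwards freezes $F$. For a given $t>0$, we may thus take any $\theta_1<\min(vt,\pi/2)$, and then $\eta$ arbitrarily small and $P$ arbitrarily large. It remains to maximize $v=b\sin\alpha$.

In class A, let $0\le w\le1$ approximate the indicator of $\cos(\Phi+\alpha)>0$. The first harmonic of this indicator has $b=1/\pi$. With $\alpha$ close to $\pi/2$, the speed $v$ approaches $1/\pi$.

In class B, let $w$ approximate $\mathrm{sign}\cos(\Phi+\alpha)$, for which $b=2/\pi$. Choose $w$ to vanish on short intervals around its sign changes, and choose $\varphi_*$ with $w(\varphi_*)>0$. We apply $u=|w|$, together with a tilt pulse of area $\pi$ in each completed interval.

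Such a pulse acts as $(-1)^{\hat J_z}$. It reverses $\hat J_x$ and commutes with $\hat J_z$ and $\hat R$. These admissible controls therefore reproduce the signed drive $w$, with $v$ arbitrarily close to $2/\pi$.

Both lower bounds match those of Section IV A, which proves (5). ∎

### D. Initial Coherent State

The input entered the proof only through its symmetry under $\hat R$, the condition $\langle z^2\rangle\to0$, and the limiting form of (7). For $N^{-1/2}\ll|\gamma|\ll1$, an unentangled input meets all three conditions after a negligible wait.

Put all atoms in the symmetric orbital, so that the amplitudes are $\psi_m=2^{-N/2}\binom N{N/2+m}^{1/2}$. Then $\langle p^2\rangle=\hbar^2N/4\le|\gamma|\to0$. Wait with $u=0$ for a time $t_0=(|\gamma|\sqrt N)^{-1/2}\to0$.

For fixed $k$ we have $\sum_m|\psi_{m+k}-\psi_m|^2\to0$. The $k$-th Fourier component of a test symbol therefore contributes

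$$
a_k(0)\,e^{i\gamma t_0k^2}\cos^N(k\gamma t_0)+o(1)
$$

to its expectation. For $k\neq0$ this tends to zero, because $\gamma t_0\to0$ and $|\gamma|t_0\sqrt N\to\infty$. Thus (7) holds in the limit, and (5) is also valid for this coherent input.

### E. Discussion

*Weak mismatch.* The Theorem holds along every admissible sequence. For each $\eta$ there are thus thresholds $N_\eta$ and $\Lambda_\eta$ such that $F_A(\pi^2/2)>(1-\eta)N^2$ whenever $N\ge N_\eta$ and $\Lambda_\eta\le\Lambda\le N^{2-\kappa}$.

If $0<\Lambda<\Lambda_\eta$, we can use only a fraction $\Lambda/\Lambda_\eta$ of the available tunnelling. The same $F$ is then reached in a time longer by the factor $\Lambda_\eta/\Lambda$. In view of (3), exact compensation is the only case in the range $0\le\Lambda\le N^{2-\kappa}$ in which a Twin-Fock input cannot approach $F=N^2$.

*Switchable inter-well coupling.* If $V$ can be changed in time, it is best to compensate after the launch. Apply Lemma 1 with $\varphi_*=-\pi/2$. Equations (4) and (10) give

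$$
\langle\hat J_z^2\rangle=o(N^2),\qquad \liminf\,\langle\hat J_y^2\rangle/L^2\ge(1-2\eta)\cos^2\rho .
$$

Now set $V=U$ and $u=1$. The ensuing rotation makes $F/N^2$ arbitrarily close to $\sin^2t$ for $t\le\pi/2$, twice the value for the splitter of Ref. [4]. This is optimal for arbitrary $V(t)$ and $\delta(t)$, by the one-copy argument of Section IV A with $c=1$ and $G_1=0$.

The table collects the large-$N$ values for a Twin-Fock input.

| Beam splitter | $F/N^2$ at $T_{\pi/2}$ | Largest $F/N^2$ | Time needed |
|---|---|---|---|
| $V\ne U$, single pulse | $0$ | $0$ | – |
| $V=U$ [4] | $1/2$ | $1/2$ | $T_{\pi/2}$ |
| $V\ne U$, class A | $\sin^2(1/2)\approx0.23$ | $1$ | $\pi\,T_{\pi/2}$ |
| $V\ne U$, class B | $\sin^21\approx0.71$ | $1$ | $(\pi/2)\,T_{\pi/2}$ |
| $V$ switched to $U$ after the launch | $1$ | $1$ | $T_{\pi/2}$ |

In class B, the uncompensated splitter already outperforms the compensated one at the same splitting time and the same maximal tunnelling. The chirp (11) contains $O(\Lambda)$ periods. By (4), a total variation of this order is necessary for Heisenberg scaling in class A.

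## V. Conclusions

We have determined, at every splitting time, the optimal large-$N$ Fisher information of a non-linear beam splitter with bounded tunnelling. Heisenberg scaling does not require cancelling the local interaction with a non-local one. A modulated splitter reaches $F=(1-o(1))N^2$, twice the ceiling of the compensated splitter. The minimal time is $\pi\,T_{\pi/2}$ with barrier control and $(\pi/2)\,T_{\pi/2}$ with tilt control as well.

These statements are asymptotic and concern the lossless two-mode model with known $U-V$. That model requires the modulation frequencies and tilt pulses, of order $N|U-V|$ at fixed accuracy, to stay well below the gap to higher orbitals. We have not optimized the launch or estimated finite-$N$ corrections, and we make no claim about fidelity with a NOON state. Natural next questions are the optimal speed in the Fock regime, where only our upper bounds apply, and the effect of losses and of a non-ideal parity readout.
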